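\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\def\BC{\mathbf{C}}
\def\BQ{\mathbf{Q}}
\def\BZ{\mathbf{Z}}
\def\BP{\mathbf{P}}
\def\CA{\mathcal{A}}
\def\CK{\mathcal{K}}
\def\CL{\mathcal{L}}
\def\CO{\mathcal{O}}
\def\sL{\mathscr{L}}
\def\ff{\mathbf{f}}
\def\fa{\mathfrak{a}}
\def\fl{\mathfrak{l}}
\def\fm{\mathfrak{m}}
\def\fn{\mathfrak{n}}
\def\fp{\mathfrak{p}}
\def\fq{\mathfrak{q}}
\def\fP{\mathfrak{P}}
\def\Tei{\mathrm{Tei}}
\def\Iw{\mathrm{Iw}}
\def\PGL{\mathrm{PGL}}
\def\hG{\widehat{G}}
\def\hT{\widehat{T}}
\DeclareMathOperator{\ord}{ord}
\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
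\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\begin{document}

\title{A short proof of the anticyclotomic exceptional zero formula\\ for Hilbert modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Xie's formula for the leading term of the anticyclotomic $p$-adic $L$-function of a Hilbert modular form with several exceptional primes. The cup products of earlier proofs are replaced by a first order factorization at a single prime and an induction on power series. We also correct the numerical constant in the formula.
\end{abstract}

\section{Introduction}

\subsection{Exceptional zeros over cyclotomic extensions}

A $p$-adic $L$-function can vanish where the complex one does not, because a factor in its interpolation formula vanishes. For an elliptic curve over $\BQ$ with split multiplicative reduction at $p$, Mazur, Tate and Teitelbaum \cite{MTT} predicted that the derivative at such a point is the normalized complex value times an $L$-invariant. Greenberg and Stevens \cite{GS} proved this.

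Over a totally real field several primes above $p$ can be exceptional at once. Mok \cite{Mok} treated one such prime. Spiess \cite{Sp} treated any number $r$ of them, by expressing the $r$-th derivative through a cup product of $r$ cohomology classes. Barrera, Dimitrov and Jorza \cite{BDJ} reached higher weights by means of $p$-adic families.

\subsection{Exceptional zeros over anticyclotomic extensions}

The anticyclotomic formula over $\BQ$ is due to Bertolini and Darmon \cite{BD99}. Our subject is its extension to Hilbert modular forms by Xie \cite{Xie}.

Let $F$ be a totally real field and $J_p$ the set of its primes above $p$. Let $K$ be a totally imaginary quadratic extension of $F$ in which every $\fp\in J_p$ splits, say $\fp=\fP\bar{\fP}$. Let $\ff$ be a Hilbert newform over $F$ of parallel weight $2$, trivial character and level $\fn$. We assume that $r_\fp:=\ord_\fp\fn\le 1$ and that $\ff$ is ordinary at $\fp$, with unit root $\alpha_\fp$, for every $\fp\in J_p$. Put
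\[ J_1=\{\fp\in J_p:\alpha_\fp=1\},\qquad J_2=J_p\setminus J_1,\qquad r=\sharp J_1 . \]

Let $\Gamma^-\cong\BZ_p^{[F:\BQ]}$ be the anticyclotomic Galois group of $K$. The sign in the functional equation of $L(s,\ff/K,\chi)$ is the same for all finite order characters $\chi$ of $\Gamma^-$ (Section \ref{ss:interp}). If it is $-1$, all central values vanish and Theorems \ref{thm:A}--\ref{thm:C} hold trivially with $L_p=0$. In those theorems we therefore take it to be $+1$. We need no further condition on $\fn$. With $q_\fp=\sharp(\CO_F/\fp)$, put
\begin{equation}\label{eq:e}
e_\fp(\chi)=\begin{cases}
\big[(1-\alpha_\fp^{-1}\chi(\fP))(1-\alpha_\fp^{-1}\chi(\bar\fP))\big]^{2-r_\fp} & \text{if $\chi_\fp$ is unramified},\\[2pt]
(q_\fp/\alpha_\fp^{2})^{n} & \text{if $\chi_\fp$ has conductor $\fp^n$, $n>0$}.
\end{cases}
\end{equation}

\begin{thm}\label{thm:A}
There are $\Omega\in\BC^\times$ and a bounded measure on $\Gamma^-$, whose integral against a continuous character $\chi$ we denote by $L_p(\ff/K,\chi)$, with the following property. If $\chi$ has finite order, then $L(1,\ff/K,\chi)/\Omega$ is algebraic and
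\[ L_p(\ff/K,\chi)=\prod_{\fp\in J_p}e_\fp(\chi)\cdot\frac{L(1,\ff/K,\chi)}{\Omega}. \]
\end{thm}

The main case is $K=\CK F$, where $\CK$ is an imaginary quadratic field in which $p$ splits. The anticyclotomic $\BZ_p$-extension of $\CK$ provides characters $\langle\cdot\rangle^s_{\mathrm{anti}}$, and so an analytic function $L_p(s,\ff/K)=L_p(\ff/K,\langle\cdot\rangle^s_{\mathrm{anti}})$. It also singles out a branch of the logarithm. Let $\CL^\Tei_\fp(\ff)$ be Teitelbaum's $L$-invariant for this branch (Definition \ref{def:L}).

\begin{thm}\label{thm:B}
If $K=\CK F$, then $\ord_{s=0}L_p(s,\ff/K)\ge 2r$ and
\[ \frac{d^{2r}L_p(s,\ff/K)}{ds^{2r}}\Big|_{s=0}=(-1)^r(2r)!\prod_{\fp\in J_1}\CL^\Tei_\fp(\ff)^2\cdot\prod_{\fp\in J_2}e_\fp(1)\cdot\frac{L(1,\ff/K)}{\Omega}. \]
\end{thm}

For $J\subset J_p$ let $\Sigma_J$ be the set of continuous embeddings $F_\fq\to\BC_p$ with $\fq\in J$. In Section \ref{ss:char} we recall the family of characters $\epsilon^{\vec s}$, $\vec s=(s_\sigma)_{\sigma\in\Sigma_J}$, which are unramified outside $J$. Each $\fp\in J_1$ has a linear form $\CL_\fp(\vec s)=\sum_\sigma\CL_{\fp,\sigma}s_\sigma$, also given in Definition \ref{def:L}.

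\begin{thm}\label{thm:C}
For $\vec s=(s_\sigma)_{\sigma\in\Sigma_{J_p}}$ we have
\[ L_p(\ff/K,\epsilon^{\vec s})=(-1)^r\prod_{\fp\in J_1}\CL_\fp(\vec s)^2\cdot\prod_{\fp\in J_2}e_\fp(1)\cdot\frac{L(1,\ff/K)}{\Omega}+(\text{terms of degree}>2r). \]
\end{thm}

Both formulas follow from a statement about the square root $p$-adic $L$-functions $\sL_J$ of Section \ref{ss:def}.

\begin{thm}\label{thm:D}
Let $J\subset J_p$ and let $\chi$ be a continuous character of $\Gamma^-$ unramified outside $J$. Let $S$ be a subset of $J\cap J_1$ such that $\chi_\fp=1$ for all $\fp\in S$. For $\vec s=(s_\sigma)_{\sigma\in\Sigma_J}$ we have
\[ \sL_J(\chi\epsilon^{\vec s})=\sL_{J\setminus S}(\chi)\prod_{\fp\in S}\CL_\fp(\vec s)+(\text{terms of degree}>\sharp S). \]
\end{thm}

Theorems \ref{thm:A}--\ref{thm:C} are Theorems 1.1--1.3 of \cite{Xie}, with the corrections listed below. Squaring Theorem \ref{thm:D} gives Theorem 1.4 there. In Section \ref{ss:weights} we check that our proof also covers the other weights and twists allowed in \cite[Theorem 9.2]{Xie}.

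\begin{rem}
Our constants differ from those printed in \cite{Xie} in three ways.
\begin{enumerate}
\item Theorem 1.2 there has $(r!)^2$ in place of $(2r)!$. The latter is what one gets by differentiating Theorem 1.3.
\item The sign $(-1)^r$ is absent there. It is the product of the local root numbers at the primes of $J_1$. That product occurs in the last step of \cite{Xie}, where it is evaluated as $1$; but the Steinberg representation has root number $-1$. The sign is already visible in \eqref{eq:e}, as $(1-e^x)(1-e^{-x})=-x^2+\cdots$.
\item The multiplier is printed there in two different forms, in Theorem 1.1 and in Section 4.3. We use \eqref{eq:e}, which is the multiplier of Chida and Hsieh \cite{CH}, and we derive it in Section \ref{ss:interp}.
\end{enumerate}
A bounded measure is determined by its values on characters of finite order. So Theorems \ref{thm:B} and \ref{thm:C}, with these constants, hold for every period and measure satisfying Theorem \ref{thm:A}. An extra factor $\chi(t_0)$ in the interpolation formula, with $t_0\in\Gamma^-$ fixed, would not affect them.
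\end{rem}

The case of one prime was treated by Hung \cite{Hung} and Molina \cite{Mol}. For several primes, the results closest to Xie's are those of Bergunde and Gehrmann \cite{BG} and of Hern\'andez and Molina \cite{HM}. These two papers also go in directions that we do not pursue, such as quadratic extensions that are not totally imaginary.

\subsection{Strategy}

The proofs in \cite{BG,HM,Xie} descend from that of Spiess. They attach a $1$-cocycle to each exceptional prime and evaluate the cup product of these cocycles on a fundamental class of a group of $S$-units. The result must then be identified with the leading term. This is done by determinant expansions in \cite{Sp,Xie}, and by the method of Dasgupta and Spiess \cite{DS} in \cite{BG}.

We use no $S$-units, cup products or determinants. Divide the variables $s_\sigma$ into blocks, one for each prime. The proof of Theorem \ref{thm:D} has three steps.
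\begin{enumerate}
\item Fix one prime $\fp\in S$. The definition of the $L$-invariant $\CL$ lets us integrate $\log-\CL\cdot\ord$ over $\CO_\fp$, in spite of its singularity at $0$ (Proposition \ref{prop:log}).
\item Hence, to first order in the block of $\fp$, the function $\sL_J$ is the product of $1-\exp(-\CL_\fp(\vec s))$ and an improved function. Setting the block of any prime of $S$ equal to zero in the improved function removes that prime from $J$ (Lemma \ref{lem:three}).
\item A monomial of degree at most $\sharp S$ has degree at most one in the block of some prime of $S$. A monomial of degree less than $\sharp S$ misses such a block altogether. So induction on $\sharp S$ gives the order of vanishing and the leading term together.
\end{enumerate}

Several ingredients have earlier sources. The primitives in step (a) are Coleman integrals in Teitelbaum's form \cite{Te}. Viewing the $L$-invariant as a rule for integrating logarithmic singularities is an idea of Breuil \cite{Br}; see Emerton \cite{Em} for its bearing on the cyclotomic formula over $\BQ$. Improved $p$-adic $L$-functions come from \cite{GS}, and in \cite{BDJ} they are combined with a study of Taylor coefficients. In those papers the form varies in a family, whereas here it is fixed. Step (c) is akin to the inclusion--exclusion argument that bounds the order of vanishing of theta elements, as in \cite{Da}. What we add is the first order factorization, and the observation that it determines the whole leading term.

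We use no result of \cite{Xie}. Apart from the standard theory of $\mathrm{GL}_2$, the proof of Theorem \ref{thm:D} quotes only strong approximation and the definition of the $L$-invariant. The theorems of Tunnell, Saito and Waldspurger enter when we pass to complex $L$-values.

Section \ref{sec:char} sets up characters and measures. Section \ref{sec:Lp} defines $\sL_J$ and proves Theorem \ref{thm:A}. Step (a) is carried out in Section \ref{sec:Linv}, and steps (b) and (c) in Section \ref{sec:main}.

\subsection{Notations}

We fix an isomorphism $\BC\cong\BC_p$. For a finite place $v$ of $F$, we write $\CO_v$, $\varpi_v$ and $q_v$ for the ring of integers of $F_v$, a uniformizer and the order of the residue field. A hat denotes finite adelic points, and a superscript $\fp$ or $p$ omits the corresponding components. We write $J\setminus\fp$ for $J\setminus\{\fp\}$ and $\Sigma_\fp$ for $\Sigma_{\{\fp\}}$.

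Let $\pi$ be the automorphic representation of $\ff$ and $a_v$ its Hecke eigenvalues. Since $\pi_v$ is infinite dimensional,
\begin{equation}\label{eq:noneis}
a_v^2\ne(q_v+1)^2\qquad (v\nmid\fn).
\end{equation}
In particular, if $\fp\in J_1$, then $r_\fp=1$ and $\pi_\fp$ is the Steinberg representation.

\section{Characters, forms and measures}\label{sec:char}

\subsection{Anticyclotomic characters}\label{ss:char}

Put $T=K^\times/F^\times$. If $v=w\bar w$ splits in $K$, we identify $T_v$ with $F_v^\times$ by $t\mapsto t_w/t_{\bar w}$, taking $w=\fP$ when $v=\fp$. Let $T_v^0$ be the maximal compact subgroup of $T_v$. The group $T$ is discrete and cocompact in $\hT$, so $\prod_vT_v^0\to T\backslash\hT$ has finite kernel and cokernel.

By class field theory, $\Gamma^-$ is the quotient of $T\backslash\hT/\prod_{v\nmid p}T_v^0$ by its torsion subgroup. We regard its characters as characters of $\hT$. They are trivial at nonsplit places and unramified outside $p$, and $\chi_v(-1)=1$ at split places.

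For $\sigma\in\Sigma_\fp$, let $\log_\sigma:\Gamma^-\to\BC_p$ be the unique continuous homomorphism that equals $\log\circ\,\sigma$ on $\CO_\fp^\times$ and vanishes on $\CO_\fq^\times$ for $\fq\in J_p\setminus\fp$. Put
\[ \epsilon^{\vec s}=\exp\Big(\sum_{\sigma\in\Sigma_J}s_\sigma\log_\sigma\Big). \]
For $\vec s$ in a small polydisc this series converges uniformly on $\Gamma^-$. The integral of $\chi\epsilon^{\vec s}$ against a bounded measure is therefore analytic there, and can be expanded term by term.

If $K=\CK F$, we take all the $\fP$ above one prime of $\CK$. Let $\ell$ be the homomorphism $\log_\sigma$ for the extension $\CK/\BQ$, and let $\log_\CK$ be the branch of the logarithm that agrees with $\ell$ on $\BQ_p^\times$. By definition $\langle\cdot\rangle_{\mathrm{anti}}^s=\exp(s\,\ell\circ N_{K/\CK})$. On $T_\fp$ the map $\ell\circ N_{K/\CK}$ is $\log_\CK\circ N_{F_\fp/\BQ_p}$. Comparing on units, we find that $\ell\circ N_{K/\CK}=\sum_{\sigma\in\Sigma_{J_p}}\log_\sigma$. Thus
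\begin{equation}\label{eq:anti}
\langle\cdot\rangle^s_{\mathrm{anti}}=\epsilon^{(s,\dots,s)},\qquad
\sum_{\sigma\in\Sigma_{J_p}}\log_\sigma|_{T_\fp}=\sum_{\sigma\in\Sigma_\fp}\log_\CK\circ\,\sigma .
\end{equation}

\subsection{Forms on definite quaternion algebras}\label{ss:forms}

Let $B\supset K$ be a totally definite quaternion algebra over $F$ to which $\pi$ transfers, and put $G=B^\times/F^\times$. For $v$ split in $K$ we identify $G_v$ with $\PGL_2(F_v)$, integrally for almost all $v$, so that $a\in T_v=F_v^\times$ becomes $\mat{a}{0}{0}{1}$. Let $\Iw_\fp\subset\PGL_2(\CO_\fp)$ be the subgroup of matrices that are upper triangular modulo $\fp$.

Let $\CA$ be the Banach space of continuous $\BC_p$-valued functions on the compact space $G\backslash\hG$. The group $\hG$ acts on it isometrically by $(g\cdot f)(y)=f(yg)$. Elements of $F_v^\times$, such as $\varpi_v$, always act through $T_v$. The finite part $\pi'$ of the Jacquet--Langlands transfer of $\pi$ is an irreducible space of locally constant functions in $\CA$.

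Fix a vector $\phi\in\pi'$ that is a new vector at every $\fp\in J_p$, and a compact open subgroup $U^p=\prod_{v\nmid p}U_v$ fixing it. Theorem \ref{thm:D} holds for every choice of $B$ and $\phi$. For the other theorems we make a particular choice in Section \ref{ss:interp}.

Put $T^\circ=\prod_{\fp\in J_p}\CO_\fp^\times\times(U^p\cap\hT)$ and fix representatives $t_1,\dots,t_m$ of the finite group $T\backslash\hT/T^\circ$. For $f\in\CA$ put
\[ P_\chi(f)=\frac1m\sum_{i=1}^m\chi(t_i)f(t_i). \]
We say that $f$ has \emph{type} $\chi$ if $u\cdot f=\chi(u)^{-1}f$ for all $u\in T^\circ$. In that case $P_\chi(f)$ is the mean value of the locally constant function $\chi f$ on $T\backslash\hT$. Hence
\begin{equation}\label{eq:period}
P_\chi(t\cdot f)=\chi(t)^{-1}P_\chi(f)\qquad(t\in\hT,\ f\text{ of type }\chi).
\end{equation}

\subsection{Measures attached to eigenvectors}\label{ss:meas}

The following construction is the usual one (compare \cite{MTT,BD96,Sp}). Let $\fp\in J_p$. Suppose that $f\in\CA$ is fixed by $\Iw_\fp$ and satisfies
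\[ \mathrm U_\fp f:=\sum_{b\in\CO_\fp/\fp}\mat{\varpi_\fp}{b}{0}{1}\cdot f=\alpha_\fp f . \]
Put
\begin{equation}\label{eq:ball}
[1_{b+a\CO_\fp}]_\fp f=\alpha_\fp^{-\ord_\fp a}\mat{a}{b}{0}{1}\cdot f\qquad(a\in F_\fp^\times,\ b\in F_\fp).
\end{equation}
This depends only on the ball $b+a\CO_\fp$. It is additive by the eigenvalue equation, and it has norm $\|f\|$ because $\alpha_\fp$ is a unit. So it extends to a linear map $\xi\mapsto[\xi]_\fp f\in\CA$ on the space $C_c(F_\fp)$ of compactly supported continuous functions, with $\|[\xi]_\fp f\|\le\|\xi\|\,\|f\|$. Writing $(a\cdot\xi)(x)=\xi(x/a)$, we get from \eqref{eq:ball}
\begin{equation}\label{eq:rules}
a\cdot[\xi]_\fp f=\alpha_\fp^{\ord_\fp a}[a\cdot\xi]_\fp f,\qquad
[1_{\CO_\fp}]_\fp f=f,\qquad
[1_{\CO_\fp^\times}]_\fp f=(1-\alpha_\fp^{-1}\varpi_\fp)\cdot f .
\end{equation}

The operator $[\xi]_\fp$ is a limit of linear combinations of elements of $G_\fp$. It therefore preserves closed $G_\fp$-stable subspaces, and it commutes with $\hG^\fp$ and with the operators $[\xi']_\fq$ for $\fq\neq\fp$.

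\section{Anticyclotomic $p$-adic $L$-functions}\label{sec:Lp}

\subsection{The functions $\sL_J$}\label{ss:def}

For $J\subset J_p$, the stabilization
\[ \phi^{\dagger_J}=\prod_{\fq\in J}(1-\alpha_\fq^{-1}\varpi_\fq^{-1})^{1-r_\fq}\cdot\phi \]
satisfies the hypotheses of Section \ref{ss:meas} at every $\fq\in J$. For a continuous character $\chi$ of $\Gamma^-$ unramified outside $J$, define
\begin{equation}\label{eq:def}
\phi_J(\chi)=\Big(\prod_{\fq\in J}[\chi_\fq1_{\CO_\fq^\times}]_\fq\Big)\phi^{\dagger_J},\qquad
\sL_J(\chi)=P_\chi(\phi_J(\chi)).
\end{equation}
By \eqref{eq:rules}, $\phi_J(\chi)$ has type $\chi$. Moreover $\sL_J(\chi)=\frac1m\sum_i\int\chi(t_ix)\,d\mu_i(x)$, where $\mu_i$ is the bounded measure on $\prod_{\fq\in J}\CO_\fq^\times$ that gives a box $\prod X_\fq$ the mass $(\prod[1_{X_\fq}]_\fq\phi^{\dagger_J})(t_i)$. Thus $\sL_J(\chi)$ is the integral of $\chi$ against a bounded measure on $\Gamma^-$.

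The matrices in \eqref{eq:ball} with $b$ a unit and $\ord_\fp a=n>0$ are the local Gross points of conductor $\fp^n$. So the Riemann sums of \eqref{eq:def} are the theta elements of \cite{BD96,CH,Xie}, up to the normalization of the Haar measure on $T\backslash\hT$. We give that group volume $1$ for every $J$.

\subsection{Interpolation}\label{ss:interp}

In this subsection $\chi$ has finite order. We quote two theorems; see \cite[Theorems 1.3 and 1.4]{YZZ}.

\emph{Tunnell--Saito.} At each place $v$ there is exactly one quaternion algebra $B_v\supset K_v$ such that $\pi_v$ has a transfer $\pi_v'$ to $B_v^\times$ with $\mathrm{Hom}_{T_v}(\pi'_v\otimes\chi_v,\BC)\ne0$. This space is then a line. The sign of the functional equation of $L(s,\ff/K,\chi)$ is $+1$ if and only if an even number of the $B_v$ are division algebras.

\emph{Waldspurger.} For pure tensors $f_1,f_2\in\pi'$,
\begin{gather*}
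\int_{T\backslash\hT}\chi f_1\cdot\int_{T\backslash\hT}\chi^{-1}f_2=C\,L(1,\ff/K,\chi)\prod_{v\nmid\infty}\beta_v,\\
\beta_v=\frac{C_v}{L(\frac12,\pi_{K,v}\otimes\chi_v)}\int_{T_v}\langle t\cdot f_{1,v},f_{2,v}\rangle_v\,\chi_v(t)\,dt .
\end{gather*}
Here $\langle\ ,\ \rangle_v$ is a nonzero invariant bilinear form on $\pi'_v$, the constants $C$ and $C_v$ are nonzero and independent of $\chi,f_1,f_2$, and almost all $\beta_v$ equal $1$.

Since $\chi_v=1$ at nonsplit places, the algebras $B_v$ and the sign do not depend on $\chi$. The archimedean $B_v$ are division algebras. When the sign is $+1$, we take for $B$ the algebra with these completions.

We take $\phi=\otimes\phi_v$, where $\phi_v$ is a new vector if $v$ splits in $K$, and spans the $T_v$-fixed line of $\pi'_v$ otherwise. The line $\BC\phi$ is the fixed space of a subgroup of $\hG$ in $\pi'$, and $\pi'$ is spanned by functions with algebraic values. So we may assume that $\phi$ has algebraic values.

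\begin{rem}
Under the level conditions of \cite{Xie}, this is the algebra $B$ used there, unless some $v\mid\fn$ ramifies in $K$ and has $a_v=1$. In that case the toric periods on the algebra of \cite{Xie} vanish. Our $L$-invariants are computed on $B$. They are known not to depend on the algebra \cite{GR}, but we do not use this.
\end{rem}

\begin{prop}\label{prop:interp}
There is $\Omega\in\BC^\times$ such that, for every $J\subset J_p$ and every $\chi$ of finite order unramified outside $J$,
\[ \sL_J(\chi)\sL_J(\chi^{-1})=\prod_{\fp\in J}e_\fp(\chi)\cdot\frac{L(1,\ff/K,\chi)}{\Omega}. \]
\end{prop}

\begin{proof}
Apply Waldspurger's formula to $f_1=\phi_J(\chi)$ and $f_2=\phi_J(\chi^{-1})$. It suffices to find constants $C'_v\ne0$, independent of $J$ and $\chi$, such that $\beta_v=C_v'$ for $v\notin J$ and $\beta_v=C'_ve_v(\chi)$ for $v\in J$.

If $v$ is nonsplit, then $\chi_v=1$ and $T_v$ is compact. The form $\langle\ ,\ \rangle_v$ is therefore nondegenerate on the $T_v$-fixed line, and the claim follows.

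Let $v$ be split, and drop it from the notation. We compute in the Kirillov model for an additive character $\psi$ of conductor $\CO$ (compare \cite{CH}). There $(\mat{a}{b}{0}{1}\cdot W)(y)=\psi(by)W(ay)$, and the invariant form is a multiple of $\int W_1(y)W_2(-y)\,d^\times y$. Give $\CO^\times$ volume $1$. A change of variables yields
\[ \beta_v=C'_v\,Z(W_1,\chi)Z(W_2,\chi^{-1}),\qquad
Z(W,\chi)=\frac{1}{L(\frac12,\pi\otimes\chi)}\int W(y)\chi(y)\,d^\times y, \]
where the integrals converge absolutely because $\pi$ is unitary and generic. Let $\phi_v$ correspond to the new vector $W^0$ with $W^0(1)=1$. Then $Z(W^0,\chi)=1$ for unramified $\chi$, which settles the case $v\notin J$.

Let $v\in J$ and let $\chi$ be unramified at $v$. By \eqref{eq:rules} and $Z(a\cdot W,\chi)=\chi(a)^{-1}Z(W,\chi)$,
\[ Z(W_1,\chi)=(1-\alpha^{-1}\chi(\varpi)^{-1})(1-\alpha^{-1}\chi(\varpi))^{1-r_v}. \]
Multiplying by the same expression for $\chi^{-1}$ gives $e_v(\chi)$.

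Finally let $\chi$ have conductor $\varpi^n\CO$ with $n>0$. The eigenvalue equation shows that the stabilized vector is $W^\dagger(y)=(\alpha/q)^{\ord y}1_\CO(y)$. For locally constant $\xi$ we then have
\[ ([\xi]W^\dagger)(y)=(\alpha/q)^{\ord y}\int\xi(x)\psi(xy)\,dx\qquad(\mathrm{vol}(\CO,dx)=1), \]
as one checks on balls using \eqref{eq:ball}. For $\xi=\chi1_{\CO^\times}$ this vanishes unless $\ord y=-n$, and we get
\[ Z(W_1,\chi)=\alpha^{-n}\tau(\chi),\qquad\tau(\chi)=\sum_{u\in(\CO/\varpi^n)^\times}\chi(u/\varpi^n)\psi(u/\varpi^n). \]
As $\tau(\chi)\tau(\chi^{-1})=\chi(-1)q^n=q^n$, the product is again $e_v(\chi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Put
\begin{equation}\label{eq:Lp}
L_p(\ff/K,\chi)=\sL_{J_p}(\chi)\sL_{J_p}(\chi^{-1}).
\end{equation}
This is the integral of $\chi$ against a convolution of two bounded measures, and Proposition \ref{prop:interp} gives the interpolation formula. For algebraicity, apply the proposition with $J$ the set of primes where $\chi$ ramifies. Then $\sL_J(\chi^{\pm1})$ is a finite sum of algebraic numbers, and the $e_\fp(\chi)$ with $\fp\in J$ are algebraic and nonzero.
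\end{proof}

\section{$L$-invariants and singular integrals}\label{sec:Linv}

Throughout this section we fix $\fp\in J_1$, and write $\CO$, $\ord$ and $[\xi]$ for $\CO_\fp$, $\ord_\fp$ and $[\xi]_\fp$.

\subsection{$L$-invariants of Teitelbaum type}

Let $G_\fp$ act on $\BP^1(F_\fp)$ by M\"obius transformations, and on functions by $(h\cdot\xi)(x)=\xi(h^{-1}x)$. The group $\Iw_\fp$ preserves $\CO$, and $w=\mat{0}{1}{\varpi_\fp}{0}$ maps $\CO$ onto its complement.

Let $f\in\pi'$ be fixed by $\Iw_\fp$. As $\pi_\fp$ is Steinberg, $\mathrm U_\fp f=f$ and $w\cdot f=-f$. Extend $\xi\mapsto[\xi]f$ to all continuous functions on $\BP^1(F_\fp)$ by sending the constants to $0$. Every $h\in G_\fp$ lies in $h'\Iw_\fp$ or $h'w\Iw_\fp$ with $h'$ upper triangular, so $[1_{h\CO}]f=h\cdot f$. It follows that
\begin{equation}\label{eq:equiv}
[h\cdot\xi]f=h\cdot[\xi]f\qquad(h\in G_\fp).
\end{equation}
The same holds for limits of such $f$. For $g\in\hG^\fp$, the functional $\xi\mapsto([\xi]f)(g)$ is the boundary measure of the harmonic cocycle $h\mapsto f(gh)$ on the Bruhat--Tits tree.

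Let $F'$ be the unramified quadratic extension of $F_\fp$. Fix $z\in F'\setminus F_\fp$, and extend each $\sigma\in\Sigma_\fp$ to $F'$. For a continuous homomorphism $\lambda:F'^\times\to\BC_p$ put
\[ \delta_\lambda(h)(x)=\lambda\Big(\frac{x-hz}{x-z}\Big)\qquad(h\in G_\fp,\ x\in\BP^1(F_\fp)). \]
This is continuous in $(h,x)$. It is bounded by $\sup|\lambda|$, which is finite because $F'^\times$ is the product of $\BZ$ and a compact group. Two rational functions with the same divisor are proportional, so
\begin{equation}\label{eq:cocycle}
\delta_\lambda(hh')=\delta_\lambda(h)+h\cdot\delta_\lambda(h')+\text{constant}.
\end{equation}

Let $f_0\in\pi'$ be the newform, and $\Iw_\fp\times U_0^\fp$ its level. For $g\in\hG^\fp$ let $\Gamma_g\subset G_\fp$ be the group of $\gamma\in G$ whose image in $\hG^\fp$ lies in $gU_0^\fp g^{-1}$. Put
\[ \kappa_{\lambda,g}(\gamma)=([\delta_\lambda(\gamma)]f_0)(g)\qquad(\gamma\in\Gamma_g). \]
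For $\lambda=\log\circ\,\sigma$ this is the Coleman cocycle. For $\lambda=\ord$ it is the Schneider cocycle. Indeed, if $z_1,z_2\in F'\setminus F_\fp$ reduce to the source and target of an edge, then $\ord\frac{x-z_2}{x-z_1}$ is, up to an additive constant, the characteristic function of the ends through that edge.

The $L$-invariant of Teitelbaum \cite{Te} and Chida--Mok--Park \cite[Definition 3.4]{CMP}, for an embedding $\sigma\in\Sigma_\fp$ and a branch $\log$, is the unique number $\CL^\Tei_\sigma(\log)$ such that
\[ \kappa_{\log\circ\sigma,g}=\CL^\Tei_\sigma(\log)\,\kappa_{\ord,g}\quad\text{in }H^1(\Gamma_g,\BC_p)=\mathrm{Hom}(\Gamma_g,\BC_p)\text{ for all }g . \]
In other words,
\begin{equation}\label{eq:lambda}
\kappa_{\lambda_\sigma,g}=0\ \text{ for all }g,\qquad\text{where }\lambda_\sigma=\log\circ\,\sigma-\CL^\Tei_\sigma(\log)\ord .
\end{equation}
Two branches differ by a multiple of $\ord$, so $\lambda_\sigma$ does not depend on the branch.

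\begin{defn}\label{def:L}
For $\sigma\in\Sigma_{J_p}$ define $\CL_{\fp,\sigma}$ by
\[ \log_\sigma|_{T_\fp}=\begin{cases}\lambda_\sigma+\CL_{\fp,\sigma}\ord&\text{if }\sigma\in\Sigma_\fp,\\ \CL_{\fp,\sigma}\ord&\text{if }\sigma\notin\Sigma_\fp,\end{cases} \]
and put $\CL_\fp(\vec s)=\sum_\sigma\CL_{\fp,\sigma}s_\sigma$. If $K=\CK F$, put $\CL_\fp^\Tei(\ff)=\sum_{\sigma\in\Sigma_\fp}\CL^\Tei_\sigma(\log_\CK)$.
\end{defn}

Thus for $\sigma\in\Sigma_\fp$ the number $\CL_{\fp,\sigma}$ is the $L$-invariant for the branch determined by $\log_\sigma|_{T_\fp}$, and for $\sigma\notin\Sigma_\fp$ it is $\log_\sigma(\varpi_\fp)$. These are the invariants of \cite[Sections 8.3 and 9]{Xie}.

\subsection{Primitives}

Let $\Pi_\fp$ be the space of vectors of $\pi'$ fixed by $\Iw_\fp$ and $U^p$, and let $\overline\Pi_\fp$ be its closure in $\CA$. We need the closure because $\phi_J(\chi)$ need not be locally constant when $\chi$ has infinite order.

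Fix $\sigma\in\Sigma_\fp$ and write $\delta=\delta_{\lambda_\sigma}$. We call $\Phi\in\CA$ a \emph{primitive} of $f$ if
\[ (h-1)\cdot\Phi=[\delta(h)]f\qquad\text{for all }h\in G_\fp . \]

\begin{lem}\label{lem:prim}
There is a bounded linear map $I_\sigma:\overline\Pi_\fp\to\CA^{U^p}$, commuting with $G_\fq$ for all $\fq\in J_p\setminus\fp$, such that $I_\sigma f$ is a primitive of $f$.
\end{lem}

\begin{proof}
We first find a primitive of $f_0$. The space $G\backslash\hG/U_0^\fp$ is the disjoint union of the $\Gamma_g\backslash G_\fp$, where $g$ runs over representatives of the finite set $G\backslash\hG^\fp/U_0^\fp$. For these $g$ and $h\in G_\fp$, put $\Phi(gh)=([\delta(h)]f_0)(g)$. By \eqref{eq:equiv} and \eqref{eq:cocycle},
\[ \Phi(ghh')=\Phi(gh)+([\delta(h')]f_0)(gh). \]
For $h=\gamma\in\Gamma_g$, the first term on the right vanishes by \eqref{eq:lambda}. The second is $\Phi(gh')$, because $[\delta(h')]f_0$ is a function on $G\backslash\hG/U_0^\fp$. So $\Phi$ is a well defined continuous function on that space, and the same identity says that it is a primitive of $f_0$.

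By irreducibility, every $f\in\Pi_\fp$ is a linear combination of $\hG^\fp$-translates of $f_0$. The same combination of translates of $\Phi$ is a primitive of $f$ fixed by an open subgroup of $\hG^\fp$. Averaging it over $U^p$ gives a primitive in $\CA^{U^p}$.

It remains to choose primitives coherently. Take a prime $\fl\nmid p\fn$ with $U_\fl\cong\PGL_2(\CO_\fl)$. Let $\mathrm T_\fl$ be the Hecke operator on $\CA^{U^p}$, and put $D=\mathrm T_\fl^2-(q_\fl+1)^2$. We claim that
\begin{equation}\label{eq:D}
\|D\Psi\|\le\sup_{h\in G_\fp}\|(h-1)\cdot\Psi\|\qquad(\Psi\in\CA^{U^p}).
\end{equation}
Indeed, $\mathrm T_\fl^2$ is a sum of $(q_\fl+1)^2$ matrices of determinant $\varpi_\fl^2$. So $D$ is a sum of terms $k-1$ with $k$ in the image of $\mathrm{SL}_2(F_\fl)$. Let $B^1$ be the group of elements of reduced norm one. By strong approximation \cite[Chapter III]{Vi}, $B^1B^1_\fp$ is dense in $\widehat B^1$. Hence for $y\in\hG$ the point $yk=(yky^{-1})y$ lies in the closure of $GyG_\fp$. So $|\Psi(yk)-\Psi(y)|$ is at most the right side of \eqref{eq:D}, and the claim follows from the ultrametric inequality.

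The operator $D$ commutes with $G_\fq$ for all $\fq\in J_p$. It acts on $\Pi_\fp$ by a scalar $D_\pi$, which is nonzero by \eqref{eq:noneis}. For $f\in\Pi_\fp$ choose a primitive $\Phi\in\CA^{U^p}$ and put $I_\sigma f=D_\pi^{-1}D\Phi$. This is again a primitive of $f$.

Two primitives of $f$ differ by a $G_\fp$-invariant function, which $D$ kills by \eqref{eq:D}. So $I_\sigma f$ does not depend on $\Phi$. It follows that $I_\sigma$ is linear and commutes with $G_\fq$ for $\fq\ne\fp$. Finally, \eqref{eq:D} gives $\|I_\sigma f\|\le|D_\pi|^{-1}\sup|\lambda_\sigma|\,\|f\|$, so $I_\sigma$ extends to $\overline\Pi_\fp$ by continuity.
\end{proof}

\subsection{Integrating the logarithm}

Consider the following space of functions on $F_\fp^\times$:
\[ C_{\log}=C_c(F_\fp)\oplus\bigoplus_{\sigma\in\Sigma_\fp}\BC_p\,\lambda_\sigma1_\CO . \]
The sum is direct, since the $\lambda_\sigma$ are linearly independent on $\CO^\times$ and a nonzero homomorphism $F_\fp^\times\to\BC_p$ has no limit at $0$. The space is stable under $F_\fp^\times$, since
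\[ (a-1)\cdot(\lambda_\sigma1_\CO)=\lambda_\sigma(1_{a\CO}-1_\CO)-\lambda_\sigma(a)1_{a\CO}\in C_c(F_\fp). \]

\begin{prop}\label{prop:log}
The operators $[\xi]:\overline\Pi_\fp\to\CA^{U^p}$ can be defined for all $\xi\in C_{\log}$, linearly in $\xi$, so that they commute with $G_\fq$ for $\fq\in J_p\setminus\fp$ and satisfy
\[ a\cdot[\xi]f=[a\cdot\xi]f\qquad(a\in F_\fp^\times). \]
\end{prop}

\begin{proof}
The function $\rho_\sigma(x)=\lambda_\sigma(x)1_\CO(x)+\lambda_\sigma(1-z/x)$ equals $\lambda_\sigma(x-z)$ near $0$, so it extends continuously to $\BP^1(F_\fp)$. Define
\[ [\lambda_\sigma1_\CO]f=[\rho_\sigma]f-I_\sigma f . \]
This commutes with $G_\fq$. The operator $a-1$ sends the function $\lambda_\sigma(1-z/x)$ to $\lambda_\sigma\big(\frac{x-az}{x-z}\big)=\delta_{\lambda_\sigma}(a)(x)$. By \eqref{eq:equiv} and Lemma \ref{lem:prim} we conclude that
\[ (a-1)\cdot[\lambda_\sigma1_\CO]f=[(a-1)\cdot\rho_\sigma-\delta_{\lambda_\sigma}(a)]f=[(a-1)\cdot(\lambda_\sigma1_\CO)]f . \qedhere \]
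\end{proof}

\section{The exceptional zero formula}\label{sec:main}

\subsection{Improved functions}\label{ss:improved}

Let $J$, $\chi$ and $S$ be as in Theorem \ref{thm:D}. Put $R=\BC_p[[s_\sigma:\sigma\in\Sigma_J]]$. Let $\fm$ be its maximal ideal, and $\fa_\fq$ the ideal generated by the $s_\sigma$ with $\sigma\in\Sigma_\fq$.

We regard $\chi_{\vec s}=\chi\epsilon^{\vec s}$ as a character with values in $R^\times$, and extend all our operators to power series coefficient by coefficient. The notion of type and formula \eqref{eq:period} remain valid over $R$, and modulo any ideal generated by monomials.

Write $\phi_J=\phi_J(\chi_{\vec s})$. Then $\sL_J:=P_{\chi_{\vec s}}(\phi_J)\in R$ is the Taylor series of $\sL_J(\chi\epsilon^{\vec s})$. For $\fq\in S$, the series attached in the same way to $J\setminus\fq$ do not involve the variables in $\fa_\fq$. The coefficients of $\phi_{J\setminus\fq}$ lie in $\overline\Pi_\fq$, by the last paragraph of Section \ref{ss:meas}. The restriction of $\chi_{\vec s}$ to the units at a prime involves only the variables of that prime, and $r_\fq=1$. Hence
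\begin{equation}\label{eq:step}
\phi_J=[\chi_{\vec s,\fq}1_{\CO_\fq^\times}]_\fq\,\phi_{J\setminus\fq}\qquad(\fq\in S).
\end{equation}

For $\fp\in S$ put
\[ E_\fp=1-\exp(-\CL_\fp(\vec s))\in\fm,\qquad\eta_\fp=1+\sum_{\sigma\in\Sigma_\fp}s_\sigma\lambda_\sigma . \]
Modulo $\fa_\fp^2$, the function $\eta_\fp$ is a character of $F_\fp^\times$. Since $\chi_\fp=1$, Definition \ref{def:L} gives
\begin{equation}\label{eq:factor}
\chi_{\vec s,\fp}\equiv\eta_\fp\cdot\exp(\CL_\fp(\vec s)\ord_\fp)\pmod{\fa_\fp^2}.
\end{equation}
Using Proposition \ref{prop:log}, we define the improved series by integrating over $\CO_\fp$ instead of $\CO_\fp^\times$:
\[ \phi^*_{J,\fp}=[\eta_\fp1_{\CO_\fp}]_\fp\,\phi_{J\setminus\fp},\qquad\sL^*_{J,\fp}=P_{\chi_{\vec s}}(\phi^*_{J,\fp}). \]

\begin{lem}\label{lem:three}
For $\fp\in S$ the following congruences hold.
\begin{enumerate}
\item $\sL_J\equiv E_\fp\,\sL^*_{J,\fp}\pmod{\fa_\fp^2}$.
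\item $\sL^*_{J,\fp}\equiv\sL_{J\setminus\fp}\pmod{\fa_\fp}$.
\item $\sL^*_{J,\fp}\equiv E_\fq\,\sL^*_{J\setminus\fq,\fp}\pmod{\fa_\fp^2+\fa_\fq}$ for $\fq\in S\setminus\fp$.
\end{enumerate}
\end{lem}

\begin{proof}
The series $\phi^*_{J,\fp}$ has type $\chi_{\vec s}$ modulo $\fa_\fp^2$. At $\fp$ this follows from Proposition \ref{prop:log} and \eqref{eq:factor}. Away from $\fp$ it is inherited from $\phi_{J\setminus\fp}$, by the same proposition.

(a) Modulo $\fa_\fp^2$ we have
\[ \chi_{\vec s,\fp}1_{\CO_\fp^\times}\equiv\eta_\fp1_{\CO_\fp}-\eta_\fp1_{\varpi_\fp\CO_\fp}\equiv\big(1-\eta_\fp(\varpi_\fp)\varpi_\fp\big)\cdot(\eta_\fp1_{\CO_\fp}). \]
By \eqref{eq:step} and Proposition \ref{prop:log}, $\phi_J\equiv(1-\eta_\fp(\varpi_\fp)\varpi_\fp)\cdot\phi^*_{J,\fp}$. Now \eqref{eq:period} gives
\[ \sL_J\equiv\big(1-\eta_\fp(\varpi_\fp)\chi_{\vec s}(\varpi_\fp)^{-1}\big)\sL^*_{J,\fp}, \]
and the first factor is congruent to $E_\fp$ by \eqref{eq:factor}.

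(b) Modulo $\fa_\fp$ we have $\eta_\fp\equiv1$, and $[1_{\CO_\fp}]_\fp$ is the identity.

(c) Modulo $\fa_\fq$ we have $\chi_{\vec s,\fq}\equiv\exp(\CL_\fq(\vec s)\ord_\fq)$. So $\phi_{J\setminus\fp}\equiv(1-\varpi_\fq)\cdot\phi_{J\setminus\{\fp,\fq\}}$, by \eqref{eq:step} for $J\setminus\fp$ and \eqref{eq:rules}. The operator $[\eta_\fp1_{\CO_\fp}]_\fp$ commutes with $\varpi_\fq$, whence $\phi^*_{J,\fp}\equiv(1-\varpi_\fq)\cdot\phi^*_{J\setminus\fq,\fp}$. Since $\phi^*_{J\setminus\fq,\fp}$ has type $\chi_{\vec s}$ modulo $\fa_\fp^2+\fa_\fq$, the claim follows from \eqref{eq:period}.
\end{proof}

\subsection{Proofs of the main theorems}\label{ss:proofs}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Put $c=\sL_{J\setminus S}(\chi)$ and $d=\sharp S$. Keeping $J\setminus S$ fixed, we prove by induction on $d$ that
\begin{align}
\sL_J&\equiv c\prod_{\fq\in S}E_\fq\pmod{\fm^{d+1}},\label{eq:ind1}\\
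\sL^*_{J,\fp}&\equiv c\prod_{\fq\in S\setminus\fp}E_\fq\pmod{\fm^{d}+\fa_\fp^2}\qquad\text{for all }\fp\in S.\label{eq:ind2}
\end{align}
The theorem follows from \eqref{eq:ind1}, because $E_\fq\equiv\CL_\fq(\vec s)\pmod{\fm^2}$. For $d=0$ there is nothing to prove, so let $d\ge1$. Note that the factors $E_\fp$ for $J\setminus\fq$ are those for $J$ taken modulo $\fa_\fq$.

To prove \eqref{eq:ind2}, we compare the coefficients of a monomial $M\notin\fa_\fp^2$ of degree less than $d$. As $S$ has $d$ elements, there is $\fq\in S$ with $M\notin\fa_\fq$. So we may compute modulo $\fa_\fq$. If $\fq=\fp$, the coefficients agree by Lemma \ref{lem:three}(b) and \eqref{eq:ind1} for $J\setminus\fp$. If $\fq\ne\fp$, they agree by Lemma \ref{lem:three}(c) and \eqref{eq:ind2} for $J\setminus\fq$, since $E_\fq\fm^{d-1}\subset\fm^d$.

To prove \eqref{eq:ind1}, let $M$ be a monomial of degree at most $d$. As $d<2d$, there is $\fp\in S$ with $M\notin\fa_\fp^2$. The coefficients of $M$ then agree by Lemma \ref{lem:three}(a) and \eqref{eq:ind2}, since $E_\fp\fm^d\subset\fm^{d+1}$.
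\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:C} and \ref{thm:B}]
Apply Theorem \ref{thm:D} with $J=J_p$, $S=J_1$ and $\chi=1$, at $\vec s$ and at $-\vec s$. By \eqref{eq:Lp},
\[ L_p(\ff/K,\epsilon^{\vec s})=(-1)^r\sL_{J_2}(1)^2\prod_{\fp\in J_1}\CL_\fp(\vec s)^2+(\text{terms of degree}>2r). \]
Proposition \ref{prop:interp} for $J_2$ gives $\sL_{J_2}(1)^2=\prod_{\fp\in J_2}e_\fp(1)\cdot L(1,\ff/K)/\Omega$. This proves Theorem \ref{thm:C}.

Now let $K=\CK F$. Subtracting $\sum_{\sigma\in\Sigma_\fp}\lambda_\sigma$ from both sides of the second identity in \eqref{eq:anti}, we get $\CL_\fp(1,\dots,1)=\CL^\Tei_\fp(\ff)$. Theorem \ref{thm:B} follows by putting $\vec s=(s,\dots,s)$ and differentiating $2r$ times.
\end{proof}

\subsection{Other weights and twists}\label{ss:weights}

In \cite[Theorem 9.2]{Xie} the formula of Theorem \ref{thm:D} is stated in a wider setting. The algebra $B$ is still split above $p$, but the primes outside $S$ need not split in $K$. At a nonsplit prime $\fq$ one takes $\log_\sigma(t)=\log\sigma(t/\bar t)$ on $T_\fq$, for an extension of $\sigma\in\Sigma_\fq$ to $K_\fq$. The weights $k_\sigma$ are even, and equal to $2$ for $\sigma\in\Sigma_S$. Thus $G_\fp$, for $\fp\in S$, acts trivially on the representation
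\[ V=\bigotimes_\sigma\big(\mathrm{Sym}^{k_\sigma-2}\otimes{\det}^{1-k_\sigma/2}\big)\circ\sigma \]
of $G_p=\prod_{\fq\in J_p}G_\fq$. Finally, $\chi$ is twisted by a fixed continuous character $\widehat\nu$ of $T\backslash\hT$ such that $T_p$ acts by $\widehat\nu^{-1}$ on a nonzero vector $\mathbf v\in V$. In particular $\widehat\nu_\fp=1$ for $\fp\in S$.

The elements of $\pi'$ are now smooth functions $f:\hG\to V^\vee$ with $f(\gamma y)=\gamma f(y)$ for $\gamma\in G$. We embed $\pi'\otimes V$ equivariantly in $\CA$ by $(f\otimes\mathbf u)(y)=\langle f(y),y_p\mathbf u\rangle$, and define $\Pi_\fp$ with $\pi'\otimes V$ in place of $\pi'$. We let $T^\circ$ have components $\CO_{K_\fq}^\times/\CO_\fq^\times$ at $\fq\in J$. We shrink $U^p$ and the other components of $T^\circ$ so that they fix $\phi$ and so that $\widehat\nu$ is trivial on $U^p\cap\hT$. Only two points need to be checked.

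The first is the existence of primitives. The definition of the $L$-invariant now says that $\kappa_{\lambda_\sigma,g}$ is a coboundary, say $\kappa_{\lambda_\sigma,g}(\gamma)=(\gamma-1)x_g$ with $x_g\in V^\vee$. Put $\Phi(gh)=x_g+([\delta(h)]f_0)(g)$. The identity in the proof of Lemma \ref{lem:prim} gives $\Phi(g\gamma h)=\gamma\Phi(gh)$ for $\gamma\in\Gamma_g$. So $\Phi$ extends to a $G$-equivariant function on $\hG/U_0^\fp$, and $\Phi\otimes\mathbf u\in\CA$ is a primitive of $f_0\otimes\mathbf u$ for every $\mathbf u\in V$. The rest of Section \ref{sec:Linv} takes place in $\CA$ and is unchanged.

The second is the starting vector $\phi_{J\setminus S}$. For a tuple $n=(n_\fq)_{\fq\in J\setminus S}$ of positive integers, let $T_n\subset\prod_{\fq\in J\setminus S}T_\fq^\circ$ be the image of the units of the order of conductor $\prod\fq^{n_\fq}$. Let $\varsigma^{(n)}=\varsigma^{(0)}\mat{\varpi^n}{0}{0}{1}$ be the Gross point of that conductor. The theta elements are defined by the distribution
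\[ uT_n\longmapsto\alpha^{-n}(u\varsigma^{(n)}\cdot\phi^{\dagger_J})\otimes\mathbf v
=u\varsigma^{(n)}\cdot\big(\phi^{\dagger_J}\otimes\alpha^{-n}(u\varsigma^{(n)})^{-1}\mathbf v\big)\in\CA, \]
which is additive by the eigenvalue equations. It is bounded, because ordinarity says that the operators $\alpha^{-n}\mat{\varpi^{-n}}{0}{0}{1}$ are bounded on $V$.

Let $\phi_{J\setminus S}$ be the integral of $\chi_{\vec s}$ against this distribution, with $\vec s$ indexed by $\Sigma_{J\setminus S}$. It has type $\widehat\nu\chi_{\vec s}$, and its coefficients lie in $\overline\Pi_\fp$ for every $\fp\in S$. Adjoin the primes of $S$ by \eqref{eq:step}, and put $\sL_J=P_{\widehat\nu\chi_{\vec s}}(\phi_J)$. Lemma \ref{lem:three} and the induction in Section \ref{ss:proofs} use nothing else about $\phi_{J\setminus S}$. They therefore give
\[ \sL_J(\widehat\nu\chi\epsilon^{\vec s})=\sL_{J\setminus S}(\widehat\nu\chi)\prod_{\fp\in S}\CL_\fp(\vec s)+(\text{terms of degree}>\sharp S). \]

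\begin{thebibliography}{99}

\bibitem{BDJ} D. Barrera, M. Dimitrov, A. Jorza, \emph{$p$-adic $L$-functions of Hilbert cusp forms and the trivial zero conjecture}. J. Eur. Math. Soc. 24 (2022); arXiv:1709.08105.

\bibitem{BG} F. Bergunde, L. Gehrmann, \emph{Leading terms of anticyclotomic Stickelberger elements and $p$-adic periods}. Trans. Amer. Math. Soc. 370 (2018), 6297--6329.

\bibitem{BD96} M. Bertolini, H. Darmon, \emph{Heegner points on Mumford--Tate curves}. Invent. Math. 126 (1996), 413--456.

\bibitem{BD99} M. Bertolini, H. Darmon, \emph{$p$-adic periods, $p$-adic $L$-functions, and the $p$-adic uniformization of Shimura curves}. Duke Math. J. 98 (1999), 305--334.

\bibitem{Br} C. Breuil, \emph{Invariant $\mathcal L$ et s\'erie sp\'eciale $p$-adique}. Ann. Sci. \'Ecole Norm. Sup. 37 (2004), 559--610.

\bibitem{CH} M. Chida, M.-L. Hsieh, \emph{Special values of anticyclotomic $L$-functions for modular forms}. J. reine angew. Math. 741 (2018), 87--131.

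\bibitem{CMP} M. Chida, C. P. Mok, J. Park, \emph{On Teitelbaum type $L$-invariants of Hilbert modular forms attached to definite quaternions}. J. Number Theory 147 (2015), 633--665.

\bibitem{Da} H. Darmon, \emph{Thaine's method for circular units and a conjecture of Gross}. Canad. J. Math. 47 (1995), 302--317.

\bibitem{DS} S. Dasgupta, M. Spiess, \emph{Partial zeta values, Gross's tower of fields conjecture, and Gross--Stark units}. J. Eur. Math. Soc. 20 (2018), 2643--2683.

\bibitem{Em} M. Emerton, \emph{$p$-adic $L$-functions and unitary completions of representations of $p$-adic reductive groups}. Duke Math. J. 130 (2005), 353--392.

\bibitem{GR} L. Gehrmann, G. Rosso, \emph{Big principal series, $p$-adic families and $\mathcal L$-invariants}. Compos. Math. 158 (2022); arXiv:2005.12799.

\bibitem{GS} R. Greenberg, G. Stevens, \emph{$p$-adic $L$-functions and $p$-adic periods of modular forms}. Invent. Math. 111 (1993), 407--447.

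\bibitem{HM} V. Hern\'andez Barrios, S. Molina Blanco, \emph{Exceptional zero formulas for anticyclotomic $p$-adic $L$-functions}. arXiv:2107.01838.

\bibitem{Hung} P.-C. Hung, \emph{On the derivative of anticyclotomic $p$-adic $L$-functions for Hilbert modular forms}. Cited after \cite{Mol,Xie}.

\bibitem{MTT} B. Mazur, J. Tate, J. Teitelbaum, \emph{On $p$-adic analogues of the conjectures of Birch and Swinnerton-Dyer}. Invent. Math. 84 (1986), 1--48.

\bibitem{Mok} C. P. Mok, \emph{The exceptional zero conjecture for Hilbert modular forms}. Compos. Math. 145 (2009), 1--55.

\bibitem{Mol} S. Molina Blanco, \emph{Anticyclotomic $p$-adic $L$-functions and the exceptional zero phenomenon}. Trans. Amer. Math. Soc. 372 (2019); arXiv:1509.08617.

\bibitem{Sp} M. Spiess, \emph{On special zeros of $p$-adic $L$-functions of Hilbert modular forms}. Invent. Math. 196 (2014), 69--138.

\bibitem{Te} J. Teitelbaum, \emph{Values of $p$-adic $L$-functions and a $p$-adic Poisson kernel}. Invent. Math. 101 (1990), 395--410.

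\bibitem{Vi} M.-F. Vign\'eras, \emph{Arithm\'etique des alg\`ebres de quaternions}. Lecture Notes in Math. 800, Springer, 1980.

\bibitem{Xie} B. Xie, \emph{Anticyclotomic exceptional zero phenomenon for Hilbert modular forms}. arXiv:2101.00766 (2021).

\bibitem{YZZ} X. Yuan, S.-W. Zhang, W. Zhang, \emph{The Gross--Zagier formula on Shimura curves}. Ann. of Math. Studies 184, Princeton University Press, 2013.

\end{thebibliography}

\end{document}
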